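\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\Cone}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tw}{tw}

\title{Piecewise linear structures on the boundary of the spaces of convex projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $M$ be a closed manifold of dimension $n\ge2$ whose fundamental group $\Gamma$ has trivial virtual center, and let $\T$ be the space of marked convex projective structures on $M$. For $\Gamma$ Gromov hyperbolic, Alessandrini \cite{A2} compactified $\T$ by the limits of the Hilbert length spectra. His boundary $\partial\T$ is an inverse limit of polyhedra, indexed by finite sets of closed curves. It inherits a piecewise linear structure if one of these sets is an injective family, that is, if it separates the boundary points. In this paper we prove, in every dimension and without assuming hyperbolicity, that the inverse system stabilizes near every boundary point of positive systole. For surfaces we prove that it stabilizes near no other point.

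The model is Thurston's boundary of Teichm\"uller space \cite{FLP}, which Morgan and Shalen \cite{MS} rebuilt from valuations. In \cite{A2} injective families are found for that boundary, and they give back Thurston's piecewise linear structure. No such family is produced there for $\T$.

Later, Parreau \cite{Pa} constructed length compactifications for all reductive groups. Burger, Iozzi, Parreau and Pozzetti compared them with the real spectrum \cite{BIPP2}, and Flamm and Parreau \cite{FP} associated non-archimedean Hilbert geometries to degenerations of convex structures. For surfaces, the points of positive systole were singled out in \cite{BIPP1}, where geodesic currents are used to show that they form a non-empty open set. Still for surfaces, Reid \cite{Re} described the limits along rays of cubic differentials.

Our starting point is an estimate valid on the whole of $\T$. Take two structures in which the generators of $\Gamma$ move a base point by at most $\mu$. Suppose that their lengths agree, up to an error $\eta\le\mu$, on the elements of displacement at most $L\mu$. Then all their lengths agree up to a factor $1+c(1+\eta)/\mu$. The constants $L$ and $c$ do not depend on the structures (theorem \ref{teo:comparison}). Control of a length spectrum by short curves was studied by Butt \cite{Bu} and by Cantrell and Reyes \cite{CR}, with an error that decreases as the length threshold grows. Here the threshold stays a fixed multiple of $\mu$, and the error still disappears at infinity when $\eta=o(\mu)$. The proof uses two properties of arbitrary convex cones. See sections \ref{sez:cones} and \ref{sez:comparison}.

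Near a boundary point of positive systole only finitely many elements are short in this sense. We deduce that the set $\partial^+\T$ of these points is open, and that near each of them finitely many lengths determine all the others, with a Lipschitz bound (theorem \ref{teo:local}). Hence $\partial^+\T$ has a canonical piecewise linear structure, in which every length function is piecewise linear. See section \ref{sez:PL}.

Finally, for a closed orientable surface, a boundary point has a local injective family if and only if its systole is positive (theorem \ref{teo:surfaces}). In particular the injective families of \cite{A2} do not exist for convex projective surfaces. Analogous failures of finite rigidity are due to Smillie and Vogtmann for outer space \cite{SV}, and to Duchin, Leininger and Rafi for flat metrics \cite{DLR}. See section \ref{sez:surfaces}.

Two questions are not settled here. For $n\ge3$ we do not know whether injective families exist at the points of zero systole. For $n=2$ we do not decide whether $\partial\T$ has some piecewise linear structure that does not come from finitely many lengths.

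\section{Spaces of convex projective structures}

In this section we recall the compactification and prove three estimates that are uniform on $\T$. We fix a finite symmetric generating set $S$ of $\Gamma$, with word length $|\cdot|$. The letter $c$ denotes positive constants, not always the same, that depend only on $M$ and on choices made once for all, such as $S$. We write $a\lesssim b$ for $a\le cb$, and $a\asymp b$ if also $b\lesssim a$.

\subsection{Cones, norms and flags}

Let $V=\R^{n+1}$, and let $C\subset V$ be an open convex cone whose closure contains no line. Let $\Omega$ be its projectivization and $C^*\subset V^*$ the closed dual cone. We write $u\le v$ if $v-u\in\overline C$. Every $x\in C$ defines a norm
$$\|v\|_x=\min\{t\ |\ -tx\le v\le tx\}=\max_{\phi\in C^*\setminus\{0\}}|\phi(v)|/\phi(x).$$
We use the same symbol for the dual norm and the operator norm, so that $\|\phi\|_x=\phi(x)$ for $\phi\in C^*$. By John's theorem there is a Euclidean norm $|\cdot|_x\asymp\|\cdot\|_x$.

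The identity map from $\|\cdot\|_y$ to $\|\cdot\|_x$ has norm $\|y\|_x$, and the \textbf{Hilbert distance} on $\Omega$ is $d(x,y)=\log(\|x\|_y\|y\|_x)$. Segments are geodesics and balls are convex. If $g$ is an automorphism of $C$, with eigenvalues $|\lambda_1|\ge\dots\ge|\lambda_{n+1}|$, then
$$d(x,gx)=\log(\|g\|_x\|g^{-1}\|_x),\qquad \ell(g):=\log|\lambda_1/\lambda_{n+1}|=\lim_k\tfrac1k d(x,g^kx).$$
In particular $\ell(g)\le d(x,gx)$.

A \textbf{flag} is an operator $N=v\otimes\phi\ne0$ with $v\in\overline C$, $\phi\in C^*$ and $\phi(v)=0$. Its norm is $\|N\|_x=\phi(x)\|v\|_x$. We write $gN$ for the conjugate of $N$ by $g$, and we put $\langle N,N'\rangle=\tr(NN')=\phi(v')\phi'(v)$. Then
\begin{equation}\label{eq:flags}
\|N\|_y\le e^{d(x,y)}\|N\|_x,\qquad 0\le\langle N,N'\rangle\le\|N\|_x\|N'\|_x.
\end{equation}

\subsection{The compactification}

A convex projective structure identifies $M$ with a quotient $\Omega/\rho(\Gamma)$, where the holonomy $\rho:\Gamma\to SL^\pm(V)$ preserves a cone $C$ as above. Let $\Rep$ be the set of these holonomies, and $\T$ the space of their conjugacy classes. The following facts do not require $\Gamma$ to be hyperbolic.
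\begin{enumerate}
\item The set $\Rep$ is a union of connected components of $\operatorname{Hom}(\Gamma,SL^\pm(V))$, hence closed and semi-algebraic \cite{Ko,Be3}.
\item For $\rho\in\Rep$, every finite index subgroup of $\Gamma$ acts irreducibly \cite{Ve,Be3} and contains a proximal element \cite{Be0}. By Burnside's theorem its image spans $\End(V)$.
\item The traces of a finite set $A_0\subset\Gamma$ embed $\T$ as a closed semi-algebraic subset of $\R^{A_0}$ \cite[\S4, \S5.3]{A2}.
\end{enumerate}
We put $\ell_\rho=\ell\circ\rho$ and $m(\rho)=\max(1,\max_{A_0}\ell_\rho)$. Since $|\tr\rho(a)|\le(n+1)e^{\ell_\rho(a)}$, the function $m$ is proper on $\T$. So the construction of \cite[\S2, \S5.4]{A2} applies, and it gives the following objects.

For a finite set $A\supset A_0$, let $\Cone_A\subset\R^A$ be the set of limits of sequences $\ell_{\rho_j}|_A/T_j$ with $T_j\to\infty$. It is a finite union of polyhedral cones, of dimension at most $\dim\T$ \cite{A1}. The inverse limit $\Cone\subset\R^\Gamma$ consists of the pointwise limits of the sequences $\ell_{\rho_j}/T_j$, and the projections $\pi_A:\Cone\to\Cone_A$ are onto. The boundary is the compact set
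$$\partial\T=\{x\in\Cone\ |\ \max\nolimits_{A_0}x=1\}.$$
A sequence $\rho_j$ converges to $x\in\partial\T$ if $m(\rho_j)\to\infty$ and $\ell_{\rho_j}/m(\rho_j)\to x$.

By \cite[cor.~4.5]{A1}, every point of $\Cone_A$ is a limit $\lim_{T\to\infty}\ell_{\rho(T)}|_A/T$ along a curve $\rho(T)$. A diagonal argument then shows that any two points of $\partial\T$ are limits of sequences $\rho_j,\rho_j'$ with
\begin{equation}\label{eq:scale}
m(\rho_j)/m(\rho_j')\to1.
\end{equation}

A finite set $A\supset A_0$ is an \textbf{injective family at} $x\in\partial\T$ if $\pi_A$ is injective on a neighborhood of $x$. The \textbf{systole} of $x$ is $\sys(x)=\inf_{\gamma\ne1}x(\gamma)$, and $\partial^+\T$ is the set where it is positive.

\subsection{Uniform estimates}

A \textbf{based structure of size} $\mu\ge1$ consists of $\rho\in\Rep$, its cone $C$, and a point $o\in C$ with $d(o,so)\le\mu$ for all $s\in S$. Then $\|\rho(g)\|_o\le e^{\mu|g|}$. The first lemma is a uniform version of an argument of Abels, Margulis and Soifer \cite{AMS}.

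\begin{lemma}\label{lem:trans}
There is a finite set $F\subset\Gamma$ with the following property. Given two based structures $(\rho_i,o_i)$ of size $\mu$ and $X_i,Y_i\in\End(V)$, for $i=1,2$, there is $t\in F$ such that, for both $i$,
$$|\tr(X_i\rho_i(t))|\ge e^{-c\mu}\|X_i\|_{o_i},\qquad|\tr(Y_i\rho_i(t)^{-1})|\ge e^{-c\mu}\|Y_i\|_{o_i}.$$
\end{lemma}

\begin{proof}
Fix a Euclidean norm on $V$. Let $Z$ be the closed semi-algebraic set of all $(\rho_i,X_i,Y_i)_{i=1,2}$ with $\rho_i\in\Rep$ and $X_i,Y_i$ of norm one. For $t\in\Gamma$ let $P_t$ be the product of the four traces, a polynomial function on $Z$.

At a given point of $Z$, consider the identity component of the Zariski closure of $(\rho_1,\rho_2)(\Gamma)$. It is irreducible, and by fact 2 none of the four traces vanishes identically on it. Hence $P_t\ne0$ for some $t$.

The ideal generated by all the $P_t$ is generated by those with $t$ in a finite set $F$. So $\sum_FP_t^2$ is positive on $Z$. By \cite[prop.~2.6.2]{BCR} it is at least $\Lambda^{-c}$, where $\Lambda=2+\max_{i,s}|\rho_i(s)|$. Each trace is at most $\Lambda^c$, hence
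\begin{equation}\label{eq:loj}
\text{for some $t\in F$ the four traces have modulus at least }\Lambda^{-c}.
\end{equation}
Now conjugate each $\rho_i$ so that $|\cdot|_{o_i}$ is the fixed norm. Then $\Lambda\le e^{c\mu}$.
\end{proof}

\begin{lemma}\label{lem:base}
There is $c_0\ge1$ such that every point of $\T$ is represented by a based structure of size $c_0m(\rho)$.
\end{lemma}

\begin{proof}
The infimum of $\max_s|\rho(s)|$ over a conjugacy class is a semi-algebraic function on $\T$. It is locally bounded, because $\Rep\to\T$ is open. As $\T$ is closed, it is bounded by a polynomial in the traces. So we can choose $\rho$ with $\Lambda\le e^{cm(\rho)}$.

Take a unit vector $v\in C$ and put $o=\sum_{t\in F}tv$. For a unit covector $\phi\in C^*$, (\ref{eq:loj}) applied to $v\otimes\phi$ gives $\phi(o)\ge\Lambda^{-c}$, while $\phi(so)\le\Lambda^c$. Hence $\|so\|_o\le\Lambda^c$ for all $s\in S$.
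\end{proof}

Fix a triangulation of $M$ and a finite connected subcomplex $\widetilde D\subset\widetilde M$ whose translates cover $\widetilde M$. Label the vertices of $\widetilde M$ equivariantly by elements of $\Gamma$, with the label $1$ occurring in $\widetilde D$. Given a based structure, send a vertex with label $g$ to $go$, and extend linearly on simplices. We get an equivariant map $f:\widetilde M\to\Omega$, and we put $D=f(\widetilde D)$.

The induced map $\bar f:M\to\Omega/\Gamma$ is an isomorphism on the fundamental groups of two closed aspherical manifolds. Hence it is an isomorphism on $H_n(\,\cdot\,;\Z/2)$.

\begin{lemma}\label{lem:domain}
For a based structure of size $\mu$, the translates of $D$ cover $\Omega$, and every point of $\Omega$ is within $c_1\mu$ of the orbit $\Gamma o$. For every $r>0$ there is $k(r)$, independent of the structure, such that $D$ is covered by $k(r)$ balls of radius $r\mu$.
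\end{lemma}

\begin{proof}
The map $\bar f$ is onto, since it is non-zero on $H_n$. By convexity $D$ lies in a ball of radius $c_1\mu$ around $o$.

Write a point of one of the simplices as $\sum t_ip_i$ with $\max t_i=1$. Here $\|p_i\|_{p_j}\le e^{c\mu}$. Replacing each $t_i$ by $\max(t_i,re^{-c\mu}/(2n+2))$ moves the point by at most $r/2$. Rounding each $\log t_i$ to a multiple of $r\mu/4$ moves it by at most $r\mu/2$. The number of points obtained is bounded in terms of $r$.
\end{proof}

\section{Geometry of convex cones}\label{sez:cones}

Here $C$ is an arbitrary cone and the constants depend only on $n$. We show that a far point can be replaced by a near one, and that geodesics can be extended in a contracting direction.

Recall that the centroid $p$ of a $k$-dimensional convex body $B$ satisfies $p-(B-p)/k\subset B$. So if $B\subset\overline C$,
\begin{equation}\label{eq:centroid}
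y\le(k+1)p\qquad\text{for all }y\in B.
\end{equation}

\subsection{Truncation of far points}

\begin{proposition}\label{prop:trunc}
Let $o,z\in C$ and $0<\varepsilon\le1$, and suppose that $\tau=\varepsilon^2e^{d(o,z)}\ge1$. There is $z'\in C$ with $d(o,z')\le2\log(1/\varepsilon)+c$ such that, for every flag $N$,
$$\tau^{-1}\|N\|_z\ \lesssim\ \|N\|_{z'}\ \lesssim\ \tau^{-1}\|N\|_z+\varepsilon^{-1}\|N\|_o.$$
\end{proposition}

\begin{proof}
Scale $z$ so that $\|z\|_o=1$. Then $\|o\|_z=\tau\varepsilon^{-2}$. Put $a=z+\varepsilon o$ and $b=\tau z$, and let $z'$ be the centroid of $\{y\in\overline C\ |\ y\le a,\ y\le b\}$. This body contains $z$. By (\ref{eq:centroid}) we have $z\le(n+2)z'$ and, for $v\in\overline C$,
$$\|v\|_{z'}\asymp\max(\|v\|_a,\|v\|_b).$$
Here $\|v\|_a\le\varepsilon^{-1}\|v\|_o$ and $\|v\|_b=\tau^{-1}\|v\|_z\le\varepsilon^{-2}\|v\|_o$. Thus $\|o\|_{z'}\lesssim\varepsilon^{-2}$, and $\|z'\|_o\le\|a\|_o\le2$.

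Let $N=v\otimes\phi$ with $\|v\|_o=\phi(o)=1$, so that $\phi(z)\le1$. Then
$$\tau^{-1}\|N\|_z\lesssim\|N\|_{z'}\lesssim(\phi(z)+\varepsilon)(\tau^{-1}\|v\|_z+\varepsilon^{-1})\le\tau^{-1}\|N\|_z+3\varepsilon^{-1}.\qedhere$$
\end{proof}

\subsection{Extension of geodesics}

Given $x\in C$, let $\omega$ be the centroid of $\{\phi\in C^*\ |\ \phi(x)=1\}$. By (\ref{eq:centroid}), $\omega(w)\le\|w\|_x\lesssim\omega(w)$ on $\overline C$. Moreover, the norm on $V^*$ defined by the cone $C^*$ and the point $\omega$ is comparable with the dual of $\|\cdot\|_x$. Indeed, the dual unit ball is the convex hull of the slice and its opposite, so it lies in the order interval $[-c\omega,c\omega]$. Conversely, if $-\omega\le\theta\le\omega$, then $\theta=(\theta+\omega)-\omega$ has dual norm at most $3$. We call $\omega$ the \textbf{dual point} of $x$. In the same way every interior point of $C^*$ has a dual point in $C$.

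For $x,z\in C$ let $\sigma_1\ge\dots\ge\sigma_{n+1}$ be the singular values of the identity from $|\cdot|_z$ to $|\cdot|_x$. Then $\sigma_1\asymp\|z\|_x$ and $\sigma_{n+1}^{-1}\asymp\|x\|_z$. We call $\sigma_1/\sigma_2$ the \textbf{upper gap} and $\sigma_n/\sigma_{n+1}$ the \textbf{lower gap} of $(x,z)$. Passing to dual points exchanges the two gaps, up to constants.

\begin{lemma}\label{lem:step}
Let $x\in C$, let $N$ be a flag and let $r\ge1$. There is $z\in C$ with $d(x,z)\le2r+c$ and $\|N\|_z\gtrsim e^{d(x,z)}\|N\|_x$, such that the upper gap of $(x,z)$ is $\gtrsim e^r$.
\end{lemma}

\begin{proof}
Let $N=v\otimes\phi$ with $\|v\|_x=\phi(x)=1$, and choose $\psi_0\in C^*$ with $\psi_0(v)=\psi_0(x)=1$. Let $\omega$ be the dual point of $x$ and $\Sigma=\overline C\cap\{\omega=1\}$. The vector $x-v$ lies in $\overline C$, and $\phi(x-v)=1$ because $\phi(v)=0$. So its multiple in $\Sigma$ satisfies $\psi_0=0$ and $\phi\ge1$.

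For a small constant $\delta>0$, let $\xi$ be a maximum point on $\Sigma$ of
$$h(w)=-\psi_0(w)+\delta\phi(w)+\delta^2|w|_x^2.$$
Since $h(\xi)\ge\delta$, we get $\phi(\xi)\ge1/2$ and $\psi_0(\xi)\lesssim\delta$. Put $\psi=-dh_\xi+dh_\xi(\xi)\,\omega$. Then $\psi(\xi)=0$ and $\|\psi-\psi_0\|_x\lesssim\delta$, so $\psi(v)\ge1/2$. For $w\in\Sigma$ we have
$$\psi(w)=h(\xi)-h(w)+\delta^2|w-\xi|_x^2\ge\delta^2|w-\xi|_x^2.$$
Hence $\psi\in C^*$, and $|w-\omega(w)\xi|_x^2\lesssim\psi(w)\omega(w)$ for all $w\in\overline C$.

Let $\varepsilon=e^{-2r}$ and $z=\xi+\varepsilon x$. Then $\|z\|_x\asymp1$, $\|x\|_z\le\varepsilon^{-1}$ and $\psi(z)\asymp\varepsilon$. This bounds $d(x,z)$, and it gives
$$\|N\|_z\ge\phi(\xi)\psi(v)/\psi(z)\gtrsim\varepsilon^{-1}\gtrsim e^{d(x,z)}.$$
If $\|u\|_z\le1$, then $w=z+u$ satisfies $0\le w\le2z$. So $\psi(w)\lesssim\varepsilon$ and $\omega(w)\lesssim1$. Thus $w$, and hence $u$, is within $c\sqrt\varepsilon$ of the line $\R\xi$ for the norm $|\cdot|_x$. Therefore $\sigma_2\lesssim e^{-r}$.
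\end{proof}

\begin{proposition}\label{prop:ext}
Let $x\in C$, let $N$ be a flag and let $r\ge1$. There is $z\in C$ with $d(x,z)\le4r+c$ and $\|N\|_z\gtrsim e^{d(x,z)}\|N\|_x$, such that both gaps of $(x,z)$ are $\gtrsim e^r$.
\end{proposition}

\begin{proof}
Let $y$ be given by the lemma. Apply the lemma again to the dual cone, the dual point of $y$ and the transpose of $N$. Let $z\in C$ be the dual point of the result. Then the lower gap of $(y,z)$ is $\gtrsim e^r$, and
$$\|N\|_z\gtrsim e^{d(x,y)+d(y,z)}\|N\|_x.$$
By (\ref{eq:flags}), $d(x,z)\ge d(x,y)+d(y,z)-c$. Now $\sigma_1$ and $\sigma_{n+1}^{-1}$ are submultiplicative along $x,y,z$, so both must be multiplicative up to a constant. Since $\sigma_1\sigma_2$ and $(\sigma_n\sigma_{n+1})^{-1}$ are submultiplicative, each gap of $(x,z)$ is $\gtrsim$ the product of the corresponding gaps of $(x,y)$ and $(y,z)$.
\end{proof}

\section{Comparison of length spectra}\label{sez:comparison}

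We first show that the norm of a flag can be computed by pairing it with nearby flags in one orbit. Then we recover these pairings from the lengths of short elements, and we use them to compare two structures.

\subsection{Orbits of flags}

\begin{proposition}\label{prop:norming}
There is $R_0$ with the following property. For every based structure of size $\mu$, every $x\in C$ and all flags $N,N_0$, there is $g\in\Gamma$ with
$$d(x,go)\le R_0\mu,\qquad\langle N,gN_0\rangle\gtrsim\|N\|_x\|gN_0\|_x.$$
\end{proposition}

\begin{proof}
Let $N=v\otimes\phi$ and $N_0=v_0\otimes\phi_0$. Take $z$ from proposition \ref{prop:ext} with $r=R\mu$, where $R$ is a large constant. The estimate on $\|N\|_z$ splits into
$$\phi(z)\gtrsim\sigma_1\phi(x),\qquad\|v\|_z\gtrsim\sigma_{n+1}^{-1}\|v\|_x,$$
because the opposite inequalities always hold.

By the upper gap there are a covector $\theta$ and a vector $\xi$, with $|\theta|_z=|\xi|_x=1$, such that
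$$|w-\sigma_1\theta(w)\xi|_x\lesssim\sigma_1e^{-r}|w|_z\qquad\text{for all }w\in V.$$
Taking $w=z$ gives $|\phi(\xi)|\gtrsim\phi(x)$. Therefore
$$|\theta(w)|\ge e^{-r/2}\|w\|_z\quad\Longrightarrow\quad|\phi(w)|\gtrsim\phi(x)\|w\|_x.$$
Apply the same argument in $V^*$, using the lower gap and a covector that realizes $\|v\|_z$. It gives a vector $u$ with $|u|_z=1$ such that, for $\chi\in V^*$,
$$|\chi(u)|\ge e^{-r/2}\|\chi\|_z\quad\Longrightarrow\quad|\chi(v)|\gtrsim\|\chi\|_x\|v\|_x.$$

Choose $h\in\Gamma$ with $d(z,ho)\le c_1\mu$. Apply lemma \ref{lem:trans} to $X=v_0\otimes(\theta\circ h)$ and $Y=(h^{-1}u)\otimes\phi_0$, and put $g=ht$. Then $w=gv_0$ and $\chi=\phi_0\circ g^{-1}$ satisfy
$$|\theta(w)|\ge e^{-c\mu}\|w\|_z,\qquad|\chi(u)|\ge e^{-c\mu}\|\chi\|_z,$$
with $c$ independent of $R$. For $R\ge2c$ both implications apply, and we multiply their conclusions.
\end{proof}

\subsection{Pairings and lengths}

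Let $(\rho,C,o)$ and $(\rho',C',o')$ be based structures of size $\mu$. We mark the objects attached to the second one with a prime, and we put $\delta(g)=d(o,go)/\mu$. For the rest of the section we assume that $0\le\eta\le\mu$ and that
\begin{equation}\label{eq:hyp}
|\ell(g)-\ell'(g)|\le\eta\qquad\text{whenever}\quad\min(\delta(g),\delta'(g))\le L.
\end{equation}
We will require $L$ to be large finitely many times. No other constant depends on $L$.

\begin{lemma}\label{lem:displ}
If $\delta(g)\le L-c$, then $\delta'(g)\le\delta(g)+c$. The same holds with the structures exchanged.
\end{lemma}

\begin{proof}
Lemma \ref{lem:trans}, with $X=\rho'(g)$ and $Y=\rho'(g)^{-1}$, gives $t\in F$ with $\ell'(gt)\ge(\delta'(g)-c)\mu$. By (\ref{eq:hyp}), $\ell'(gt)\le\ell(gt)+\mu\le(\delta(g)+c)\mu$.
\end{proof}

\begin{lemma}\label{lem:alpha}
If $L$ is large, there is $\alpha\in\Gamma$ with $\delta(\alpha),\delta'(\alpha)\le c$ such that each of the four matrices $\rho(\alpha)^{\pm1}$, $\rho'(\alpha)^{\pm1}$ satisfies $|\lambda_2|\le e^{-3\mu}|\lambda_1|$.
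\end{lemma}

\begin{proof}
Use the Euclidean norms at $o$ and $o'$, and put $\kappa(X)=|\wedge^2X|/|X|^2\le1$. Let $R$ be a large constant. Proposition \ref{prop:ext} and lemma \ref{lem:domain} give $g_1$ with $\delta(g_1)\le4R+c$ and $\kappa(\rho(g_1)^{\pm1})\le e^{(c-R)\mu}$. Choose $g_2$ in the same way for $\rho'$.

Lemma \ref{lem:trans}, applied to matrices of rank one, gives $t_1\in F$ such that
$$|(g_1t_1g_2)^{\pm1}|\ge e^{-c\mu}|g_1^{\pm1}||g_2^{\pm1}|$$
in both representations. A second application gives $t_2\in F$ such that, for $\alpha=g_1t_1g_2t_2$, the number $|\tr\alpha^{\pm1}|$ has a lower bound of the same form. Hence, for each of the four matrices,
$$|\lambda_2/\lambda_1|=|\lambda_1\lambda_2|/|\lambda_1|^2\le e^{c\mu}\kappa(g_1^{\pm1})\kappa(g_2^{\pm1})\le e^{(c-R)\mu}.$$
Fix $R\ge c+3$. Lemma \ref{lem:displ} then bounds the displacements.
\end{proof}

Let $a_\pm$ be $\rho(\alpha)^{\pm1}$ divided by its spectral radius, which is an eigenvalue because $C$ is preserved. Then $a_\pm^k$ converges to a projection $P_\pm=v_\pm\otimes\phi_\pm$, with $v_\pm\in\overline C$ and $\phi_\pm\in C^*$. By Cramer's rule the resolvent of $a_\pm$ has norm at most $e^{c\mu}$ on the circle of radius $e^{-\mu}$. Integrating over this circle we get
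\begin{equation}\label{eq:proj}
\|P_\pm\|_o\le e^{c\mu},\qquad\|a_\pm^k-P_\pm\|_o\le e^{(c-k)\mu}.
\end{equation}

The operators $N_+=v_+\otimes\phi_-$ and $N_-=v_-\otimes\phi_+$ are flags, and $\|N_+\|_o\|N_-\|_o=\|P_+\|_o\|P_-\|_o$. We rescale them by reciprocal factors so that $1\le\|N_\pm\|_o\le e^{c\mu}$. Put
$$K(g)=\langle N_-,gN_+\rangle=\tr(P_+\rho(g))\,\tr(\rho(g)^{-1}P_-).$$
Note that $\langle gN_-,hN_+\rangle=K(g^{-1}h)$. We define $N'_\pm$ and $K'$ in the same way, from the same element $\alpha$.

\begin{lemma}\label{lem:kernel}
Let $R\ge1$, and let $L$ be large in terms of $R$. If $\delta(g)\le R$ and $\max(K(g),K'(g))\ge e^{-R\mu}$, then $K(g)/K'(g)$ and its inverse are at most $4e^{2\eta}$.
\end{lemma}

\begin{proof}
The number $E=e^{\ell(\alpha^kg)-\ell(\alpha^k)}$ is the product of the spectral radii of $a_+^k\rho(g)$ and $\rho(g)^{-1}a_-^k$. The number $K(g)$ is the product of the spectral radii of $P_+\rho(g)$ and $\rho(g)^{-1}P_-$.

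If two matrices $X,Y$ have norm at most $B$, their spectral radii differ by at most $cB^{n/(n+1)}\|X-Y\|^{1/(n+1)}$. So by (\ref{eq:proj}) and lemma \ref{lem:displ} there is $k=k(R)$ such that $|E-K(g)|$ and $|E'-K'(g)|$ are at most $e^{-(R+4)\mu}$. For large $L$, (\ref{eq:hyp}) applies to $\alpha^kg$ and to $\alpha^k$. It gives $|\log(E/E')|\le2\eta\le2\mu$.

Suppose for instance that $K(g)\ge e^{-R\mu}$. Then $E$ is within a factor $2$ of $K(g)$. Hence $E'\ge2e^{-(R+4)\mu}$, and $K'(g)$ is within a factor $2$ of $E'$.
\end{proof}

\subsection{The comparison theorem}

For $x\in C$, $z\in C'$ and $R\ge c_1$ put
$$W_R(x)=\{g\in\Gamma\ |\ d(x,go)\le R\mu\},\qquad\Psi_R(x,z)=\max_{g\in W_R(x)}\frac{\|gN'_-\|_z}{\|gN_-\|_x}.$$
Then $\Psi_R(gx,gz)=\Psi_R(x,z)$. We think of $\log\Psi_R(x,\cdot)$ as the distance from a point of the second geometry that corresponds to $x$, as in Isbell's injective hull \cite{Is}.

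Fix $R\ge\max(R_0,c_1)$ such that $F\subset W_R(x)$ whenever $d(x,o)\le c_1\mu$. For such $x$ and for $g\in W_{R+1}(x)$, lemma \ref{lem:displ} gives $\delta(g),\delta'(g)\le c$. Hence
\begin{equation}\label{eq:bounded}
e^{-c\mu}\le\|gN_-\|_x,\ \|gN_-'\|_{o'}\le e^{c\mu}.
\end{equation}
For the same $x$ and every $z\in C'$ we also have
\begin{equation}\label{eq:lower}
\Psi_R(x,z)\ge e^{d'(o',z)-c\mu}.
\end{equation}
To see this, write $N'_-=v\otimes\phi$, and choose $\theta\in(C')^*$ with $\theta(z)=1$ and $\theta(o')=\|o'\|_z$. Lemma \ref{lem:trans} gives $t\in F$ with
$$\theta(tv)\ge e^{-c\mu}\|o'\|_z\|v\|_{o'},\qquad\phi(t^{-1}z)\ge e^{-c\mu}\|z\|_{o'}\phi(o').$$
The product of the left hand sides is at most $\|tN'_-\|_z$.

\begin{proposition}\label{prop:window}
If $L$ is large, then $\Psi_{R+1}(x,z)\lesssim e^{4\eta}\,\Psi_R(x,z)$ for all $x$ and $z$.
\end{proposition}

\begin{proof}
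By invariance we can assume $d(x,o)\le c_1\mu$. Suppose first that $d'(o',z)\le R_1\mu$, where $R_1$ will be fixed below. Let $g\in W_{R+1}(x)$. Proposition \ref{prop:norming}, applied to $\rho'$, gives $h\in\Gamma$ with $d'(z,ho')\le R_0\mu$ and
$$K'(g^{-1}h)\gtrsim\|gN'_-\|_z\|hN'_+\|_z.$$
Applied to $\rho$, it gives $g_1\in W_R(x)$ with
$$K(g_1^{-1}h)\gtrsim\|g_1N_-\|_x\|hN_+\|_x.$$
By lemma \ref{lem:displ} the displacements of $g,g_1,h$ are bounded in terms of $R_1$. So both right hand sides are at least $e^{-c(R_1)\mu}$, and for large $L$ lemma \ref{lem:kernel} applies to $g^{-1}h$ and $g_1^{-1}h$. Together with (\ref{eq:flags}) it gives
\begin{align*}
\|gN'_-\|_z\|hN'_+\|_z&\lesssim e^{2\eta}K(g^{-1}h)\le e^{2\eta}\|gN_-\|_x\|hN_+\|_x,\\
\|g_1N_-\|_x\|hN_+\|_x&\lesssim e^{2\eta}K'(g_1^{-1}h)\le e^{2\eta}\|g_1N'_-\|_z\|hN'_+\|_z.
\end{align*}
When we multiply these inequalities the factors involving $h$ cancel. We obtain the statement for this $z$, with a constant independent of $R_1$.

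Now let $\varepsilon=e^{-R_2\mu}$ and $R_1=2R_2+c$, and suppose that $d'(o',z)>R_1\mu$. Take $z'$ and $\tau$ from proposition \ref{prop:trunc} in the cone $C'$. The first case applies to $z'$, so by (\ref{eq:bounded})
$$\tau^{-1}\Psi_{R+1}(x,z)\lesssim\Psi_{R+1}(x,z')\lesssim e^{4\eta}\Psi_R(x,z')\lesssim e^{4\eta}\big(\tau^{-1}\Psi_R(x,z)+\varepsilon^{-1}e^{c\mu}\big).$$
By (\ref{eq:lower}), $\tau^{-1}\Psi_R(x,z)\ge\varepsilon^{-2}e^{-c\mu}$. The constants in the last two exponents do not depend on $R_2$. So we can fix $R_2$ such that the first term in the parenthesis is the larger one.
\end{proof}

\begin{theorem}\label{teo:comparison}
Let $M$ be a closed manifold whose fundamental group has trivial virtual center. There are constants $L$ and $c$ with the following property. Suppose that two based structures of size $\mu$ satisfy (\ref{eq:hyp}) for some $\eta\le\mu$. Then, for every $\gamma\in\Gamma$,
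$$\ell'(\gamma)\le\Big(1+c\,\frac{1+\eta}{\mu}\Big)\,\ell(\gamma).$$
\end{theorem}

\begin{proof}
If $d(x,y)\le\mu$, then $W_R(y)\subset W_{R+1}(x)$. By (\ref{eq:flags}) and proposition \ref{prop:window},
$$\log\Psi_R(y,z)\le\log\Psi_R(x,z)+d(x,y)+c(1+\eta).$$
Cut the segment from $o$ to $\gamma o$ into at most $1+\delta(\gamma)$ pieces of length at most $\mu$, and take $z=o'$. Using (\ref{eq:lower}) and (\ref{eq:bounded}) we find
\begin{align*}
d'(o',\gamma^{-1}o')-c\mu&\le\log\Psi_R(o,\gamma^{-1}o')=\log\Psi_R(\gamma o,o')\\
&\le c\mu+d(o,\gamma o)+c(1+\eta)(1+\delta(\gamma)).
\end{align*}
Replace $\gamma$ by $\gamma^k$, divide by $k$, and let $k\to\infty$.
\end{proof}

\section{The piecewise linear structure}\label{sez:PL}

\subsection{Points of positive systole}

The systole of a boundary point only constrains each fixed element of $\Gamma$ in the limit. We also need to exclude short elements that vary along a sequence. This is where the topology of $M$ is used.

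\begin{proposition}\label{prop:proper}
Let $x\in\partial^+\T$. There are $b>0$ and a neighborhood $U$ of $x$ in $\T\cup\partial\T$ with the following property. Every based structure in $U$ of size $\mu=c_0m(\rho)$ satisfies $|g|\le b\,(1+d(o,go)/\mu)$ for all $g\in\Gamma$.
\end{proposition}

\begin{proof}
Otherwise there are based structures $\rho_j\to x$ for which the inequality fails with $b=j$. Let $r=\sys(x)/11c_0$. For each fixed $g\ne1$ and all large $j$, the element $g$ moves every point of $\Omega_j$ by more than $10r\mu_j$. After passing to a subsequence, the limit
$$e(g)=\lim_jd_j(D_j,gD_j)/\mu_j$$
exists for all $g$. Let $B=\{g\ |\ e(g)\le2r\}$, a symmetric set containing $1$.

We claim that $B$ has at most $k(r)^2$ elements. Cover $D_j$ by $k(r)$ balls of radius $r\mu_j$, and suppose given $k(r)^2+1$ elements of $B$. For large $j$, each of them sends one center within $5r\mu_j$ of another. Two of them, $g\ne g'$, do so for the same ordered pair of centers. Then $g^{-1}g'$ moves a point by at most $10r\mu_j$, a contradiction.

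Let $Z$ be the open $r\mu_j$-neighborhood of $D_j$, which is connected. For large $j$, $gZ$ is disjoint from $Z$ for every $g$ in the finite set $B^2\setminus B$. Hence the condition $q\in Bp$ is an equivalence relation on $Z$. It is open and has closed graph, so the quotient $Q$ is Hausdorff. The natural map $Q\to\Omega_j/\Gamma$ is a local homeomorphism, so $Q$ is a connected $n$-manifold.

If $g\widetilde D$ meets $\widetilde D$, then $e(g)=0$. Therefore $\bar f$ factors as
$$M\longrightarrow Q\longrightarrow\Omega_j/\Gamma.$$
It follows that $H_n(Q;\Z/2)\ne0$, so $Q$ is compact and $Q\to\Omega_j/\Gamma$ is a covering. This covering is onto on fundamental groups, hence it is a homeomorphism. As $\Gamma$ acts freely, \emph{every} $g\in\Gamma$ such that $gZ$ meets $Z$ belongs to $B$.

Given $g$, cut the segment from $o$ to $go$ into at most $1+d(o,go)/(r\mu_j)$ pieces of length less than $r\mu_j$. Each division point lies in some $h_iD_j$, and we can start with $h_0=1$ and end with $g$. All the elements $h_i^{-1}h_{i+1}$ are in $B$. This proves the inequality with $b$ independent of $j$, a contradiction.
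\end{proof}

Take $U$ open, and put $|g|_\infty=\lim|g^k|/k$. Every $y\in U\cap\partial\T$ satisfies $y(g)\ge c_0|g|_\infty/b\ge x(g)/b$. Hence $\partial^+\T$ is open in $\partial\T$.

\subsection{Existence of local injective families}

\begin{theorem}\label{teo:local}
Let $M$ be a closed manifold whose fundamental group has trivial virtual center. The set $\partial^+\T$ is open in $\partial\T$. Every $x\in\partial^+\T$ has a neighborhood $U$ and a finite set $A\supset A_0$ such that
$$y'(\gamma)\le\big(1+c\max\nolimits_A|y-y'|\big)\,y(\gamma)\qquad\text{for all }y,y'\in U\text{ and }\gamma\in\Gamma.$$
In particular $A$ is an injective family at $x$.
\end{theorem}

\begin{proof}
Take $b$ and an open set $U$ from proposition \ref{prop:proper}, and $L$ from theorem \ref{teo:comparison}. Let
$$A=A_0\cup\{g\ |\ |g|\le b(1+2L)\}.$$
Shrink $U$ so that $\max_A|y-y'|<c_0$ for all boundary points $y,y'$ in it. Given two such points, choose $\rho_j\to y$ and $\rho_j'\to y'$ satisfying (\ref{eq:scale}), with base points as in lemma \ref{lem:base}. Put
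$$\mu_j=c_0\max(m(\rho_j),m(\rho_j')),\qquad\eta_j=\max\nolimits_A|\ell_{\rho_j}-\ell_{\rho_j'}|.$$
For large $j$, every element of displacement at most $L\mu_j$ in either structure belongs to $A$. So (\ref{eq:hyp}) holds, and $\eta_j/\mu_j\to\max_A|y-y'|/c_0<1$. Apply theorem \ref{teo:comparison}, divide by $m(\rho_j)$, and pass to the limit.
\end{proof}

\begin{corollary}
The cone over $\partial^+\T$ has a canonical piecewise linear structure, of dimension at most $\dim\T$, and $\partial^+\T$ is a subpolyhedron of it. All the length functions are piecewise linear on this cone, and the mapping class group acts on it by piecewise linear maps. If $\partial^+\T=\partial\T$, there is an injective family in the sense of \cite{A2}.
\end{corollary}

\begin{proof}
By the definition of the inverse limit topology, we can enlarge $A$ and shrink $U$ so that the cone over $U$ is the full preimage of an open subset $U_A\subset\Cone_A$. Since $\pi_A$ is proper and onto, it maps this cone homeomorphically to $U_A$. These maps are the charts.

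For $A'\supset A$, the linear projection $\Cone_{A'}\to\Cone_A$ is bijective over $U_A$. Hence it is a piecewise linear homeomorphism there. Taking for $A'$ the union of two families shows that the charts are compatible. Taking $A'=A\cup\{\gamma\}$ shows that $y\mapsto y(\gamma)$ is piecewise linear. Mapping classes permute these functions and preserve the systole.

If $\partial^+\T=\partial\T$, finitely many sets $U$ cover it. The union of their families is injective, because each of the cones is a full preimage.
\end{proof}

\subsection{Examples}

For closed surfaces $\partial^+\T$ is not empty \cite{BIPP1}. It is also non-empty for some hyperbolic manifolds of dimensions $3$ and $4$. In these dimensions there are cocompact hyperbolic simplex reflection groups $W$ whose Coxeter diagram is a cycle. Nie \cite{Ni} showed that they have a line of convex deformations along which the entropy tends to zero. For a torsion-free subgroup $\Gamma$ of finite index, these deformations leave every compact subset of $\T$. We check that their limits have positive systole.

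Let $\mu=\inf_p\max_sd(p,sp)$, where $s$ runs over the $n+1$ generating reflections. Then $m(\rho)\lesssim\mu$ along the degeneration. Let $h$ be the largest order of a subgroup $W_J$ generated by a proper subset $J$ of the generators. All these subgroups are finite.

Let $p$ be a point of the fundamental simplex $P$. By the pigeonhole principle there are a proper subset $J$ and a number $\kappa\ge(2h+2)^{-n-2}$ with the following property: the reflections in $J$ move $p$ by at most $\kappa\mu$, and the others move it by more than $(2h+2)\kappa\mu$. Then the walls bounding $W_JP$ are farther than $\kappa\mu$ from $p$. So only elements of $W_J$ move $p$ by less than $\kappa\mu$. Since $\ell(g)$ is the infimum of the displacement of $g$ \cite[prop.~2.1]{CLT}, we get $\ell(g)\gtrsim\mu$ for all $g\in\Gamma\setminus\{1\}$.

\section{The case of surfaces}\label{sez:surfaces}

In this section $M$ is a closed orientable surface of genus at least two, and $\iota$ is the intersection number. We deform a structure along a simple closed curve by twisting and bulging. If the curve is short, one of the two parameters is invisible to a given finite set of curves, but it becomes visible after enough Dehn twists.

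\subsection{Twisting and bulging}

We use the following facts from \cite{Go}. The domain $\Omega$ is strictly convex, and its boundary is a $C^1$ curve identified with $\partial\Gamma$. Every non-trivial element has determinant one and three distinct positive eigenvalues. The tangent lines at the endpoints of its axis meet at the middle eigenline.

Let $\mathfrak a=\{u\in\R^3\ |\ u_1+u_2+u_3=0\}$, with the norm $|u|=\max u_a-\min u_a$. Let $\beta\in\Gamma$ represent a simple closed curve, and let $\lambda\in\mathfrak a$ list the logarithms of its eigenvalues in decreasing order. Choose eigenvectors $e_1,e_2,e_3$ with $e_1,e_3\in\overline C$. For $\epsilon=\pm1$, the cone $\Delta^\epsilon$ spanned by $e_1,\epsilon e_2,e_3$ contains one side of the axis. We take $\epsilon=1$ for the left side.

Cutting along $\beta$ and regluing by the diagonal matrix $e^u$ gives a continuous family $\rho_u\in\Rep$, $u\in\mathfrak a$. The representation $\rho_{u+\lambda}$ is conjugate to $\rho_u\circ\tw$, where $\tw$ is a Dehn twist about $\beta$. The lengths of the curves disjoint from $\beta$ do not change.

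Let $k=\iota(\gamma,\beta)>0$. The axis of $\gamma$ crosses successive translates of the axis of $\beta$ by elements $g_j$, with $g_{j+k}=\gamma g_j$. At the $j$-th crossing it enters $g_j\Delta^{\epsilon_j}$. The $g_j$ and $\epsilon_j$ do not depend on $\rho$. Let $G_j$ be the matrix of the basis $g_{j+1}(e_1,\epsilon_{j+1}e_2,e_3)$ in the basis $g_j(e_1,\epsilon_je_2,e_3)$.

By strict convexity these triangles are strictly nested, so $G_j$ has positive entries, as in \cite{FG}. The matrix $\rho_u(\gamma)$ is conjugate to $e^{\epsilon_1u}G_1\cdots e^{\epsilon_ku}G_k$. Thus
\begin{equation}\label{eq:trace}
\tr\rho_u(\gamma)=\sum_{a:\Z/k\to\{1,2,3\}}\ \prod_je^{\epsilon_ju_{a_j}}G_j(a_j,a_{j+1}).
\end{equation}
The same formula holds for $\gamma^{-1}$, with opposite signs at the crossings. Moreover $\ell_{\rho_u}(\gamma)$ differs from $\log\tr\rho_u(\gamma)+\log\tr\rho_u(\gamma^{-1})$ by at most $\log9$.

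Suppose that $\ell_{\rho_i}/T_i\to y\in\Cone$. By (\ref{eq:trace}) and a diagonal argument, after passing to a subsequence the spectra of $(\rho_i)_{T_iu}$, divided by $T_i$, converge for every $u$. The limits $y_u\in\Cone$ satisfy $y_0=y$ and
\begin{equation}\label{eq:lip}
|y_u(\gamma)-y_{u'}(\gamma)|\le\iota(\gamma,\beta)\,|u-u'|.
\end{equation}
For $\delta>0$, we call $y$ \textbf{$\delta$-balanced} at $\beta$ if the sequence can be chosen so that $\lambda/T_i\to(\delta,0,-\delta)$.

\begin{lemma}\label{lem:balanced}
Let $x\in\partial\T$ with $x(\beta)=0$. Then $x$ is the limit, as $\delta\to0$, of points of $\Cone$ that are $\delta$-balanced at $\beta$.
\end{lemma}

\begin{proof}
Choose a simple closed curve $\beta'$ with $k=\iota(\beta,\beta')>0$. Deform along $\beta'$ with $u=T_i(t,0,-t)$, where $t>0$, and apply (\ref{eq:trace}) to $\gamma=\beta$. Whenever $\epsilon_j=-1$, reorder the $j$-th basis as $g_j(e_3,-e_2,e_1)$. Then every diagonal factor becomes $e^u$, and $\det G_j=1$.

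The triangles on the opposite sides are nested in the opposite order. So $JG_j^{-1}J$ has positive entries, where $J=\operatorname{diag}(1,-1,1)$. This says that all the $2\times2$ minors of $G_j$ are positive. Hence the product of the diagonal entries is the largest of the six products in $\det G_j$, and it is at least $1/3$.

At $u=0$, the three terms of (\ref{eq:trace}) with constant $a$ therefore have product at least $3^{-k}$. Each of them is at most $\tr\rho_i(\beta)=e^{o(T_i)}$, so each of them is $e^{o(T_i)}$. It follows that after the deformation the trace of $\beta$ is $e^{ktT_i+o(T_i)}$. The same holds for $\beta^{-1}$. Thus $x_{(t,0,-t)}$ is $kt$-balanced at $\beta$, and by (\ref{eq:lip}) it tends to $x$ as $t\to0$.
\end{proof}

For $H>0$, the vectors of $\mathfrak a$ whose coordinates differ pairwise by more than $H$ form six open sectors. We call them the \textbf{$H$-sectors}. The norm is linear on each of them.

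\begin{lemma}\label{lem:sectors}
There are numbers $H_\gamma\ge1$, depending only on $\gamma$ and $\beta$, with the following property. If $y$ is $\delta$-balanced at $\beta$, then after passing to a subsequence there is $w\in\mathfrak a$ such that, for every $\gamma$, the function
$$u\longmapsto y_u(\gamma)-\iota(\gamma,\beta)\,|u+w|$$
is constant as long as $u+w$ stays in one $H_\gamma\delta$-sector.
\end{lemma}

\begin{proof}
We work with $\rho=\rho_i$ for large $i$, so that $\lambda_1-\lambda_2$ and $\lambda_2-\lambda_3$ are at least $1$. The constants in $O(\cdot)$ depend only on $\gamma$ and $\beta$. Fix a point $\xi^\epsilon\in\partial\Gamma$ on each side of the axis of $\beta$. Let $p^\epsilon\in\mathfrak a$ be its vector of logarithmic coordinates in the basis $(e_1,\epsilon e_2,e_3)$, suitably normalized. We claim that, for some numbers $\kappa_j$,
\begin{equation}\label{eq:rankone}
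\log G_j(a,b)=p^{\epsilon_j}_a-p^{-\epsilon_{j+1}}_b+\kappa_j+O(|\lambda|).
\end{equation}

The columns of $G_j$ are the vertices of the triangle cut out by the chord and the end tangents of a boundary arc. This arc lies between $\beta^{-h}\xi^{\epsilon_j}$ and $\beta^h\xi^{\epsilon_j}$, for some $h$ independent of $\rho$. The level sets of the coordinate ratios $x_1/x_2$ and $x_2/x_3$ are lines through the boundary points $[e_3]$ and $[e_1]$. By convexity these ratios are monotone along each side of the boundary. At the third vertex they lie between their values at the ends of the arc. Since $\beta$ adds $\lambda$ to the logarithmic coordinates, the logarithm of each column is $p^{\epsilon_j}+O(|\lambda|)$, up to an additive constant.

A row $\theta$ of $G_j$ is the equation of a side of the $j$-th triangle in the $(j+1)$-th basis. In that basis the endpoints of the $j$-th axis bound an arc between $\beta^{-h}\xi^{-\epsilon_{j+1}}$ and $\beta^h\xi^{-\epsilon_{j+1}}$, after enlarging $h$. The form $\theta$ vanishes at an end $q=(q_1,-q_2,q_3)$ of this arc, where $q_b>0$, and it is non-negative on the boundary outside the arc. Hence
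$$\theta_1q_1+\theta_3q_3=\theta_2q_2.$$
The inequality $\theta(\beta^{2h+1}q)\ge0$ then gives $\theta_1q_1\ge\frac12e^{-(2h+1)|\lambda|}\theta_2q_2$. Using $\beta^{-2h-1}$ gives the same bound for $\theta_3q_3$. So the logarithm of each row is $-p^{-\epsilon_{j+1}}+O(|\lambda|)$, up to an additive constant. The statements on columns and rows together prove (\ref{eq:rankone}).

Put $w_i=p^{+1}-p^{-1}$. By (\ref{eq:rankone}), the logarithm of the term of (\ref{eq:trace}) indexed by $a$ is
$$\sum_j\epsilon_j(u+w_i)_{a_j}+\sum_j\kappa_j+E(a),$$
where $E(a)=O(|\lambda|)$ does not depend on $u$. Suppose that $u+w_i$ lies in an $H|\lambda|$-sector, with $H$ large in terms of $\gamma$ and $\beta$. Then the largest term is the one in which each $a_j$ maximizes $\epsilon_j(u+w_i)_{a_j}$. Adding the contribution of $\gamma^{-1}$, we find that $\ell_{\rho_u}(\gamma)-k|u+w_i|$ is constant on that sector up to $O(1)$.

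On the whole of $\mathfrak a$ the same function is constant up to $O(|\lambda|)$. Comparing $u=0$ with $u=-w_i$, for one $\gamma$ with $k>0$, gives $k|w_i|\le\ell_\rho(\gamma)+O(|\lambda|)$. So $w_i/T_i$ converges along a subsequence to some $w$. Divide by $T_i$ and pass to the limit, noting that $|\lambda|/T_i\to2\delta$.
\end{proof}

\subsection{Non-existence of injective families}

\begin{proposition}\label{prop:zero}
If $x\in\partial\T$ vanishes on a simple closed curve $\beta$, there is no injective family at $x$.
\end{proposition}

\begin{proof}
Let $A\supset A_0$ be finite. Choose $\gamma_0$ crossing $\beta$, and let $H$ be the maximum of $H_\gamma$ over $A\cup\{\gamma_0\}$. Let $y$ be $\delta$-balanced at $\beta$, and take $w$ from lemma \ref{lem:sectors}. There is $u$ with $|u|\lesssim H\delta$ such that $p=u+w$ lies in an $H\delta$-sector and $|p_2|>(H+1)\delta$. Indeed, we only have to avoid four strips of width $\lesssim H\delta$.

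For $u'$ near $u$, the restriction $y_{u'}|_A$ depends only on the linear function $|u'+w|$. So there are points $u'\ne u$, arbitrarily close to $u$, with $y_{u'}|_A=y_u|_A$.

We show that $y_{u'}\ne y_u$. For $h\in\Z$ we have
$$y_u(\tw^h\gamma_0)=y_{u+h(\delta,0,-\delta)}(\gamma_0).$$
Let $q=p+h(\delta,0,-\delta)$, so that $q_2=p_2$. For large $h$, the vector $q$ lies in the $H\delta$-sector where the norm is $q_1-q_3$. For another value of $h$ we have $|p_2|\le q_1-q_3\le|p_2|+2\delta$. Then $q$ lies in the $H\delta$-sector where the norm is $q_2-q_3$ if $p_2>0$, or $q_1-q_2$ if $p_2<0$. In both cases we obtain two independent linear forms on $\mathfrak a$. Hence the lengths of two Dehn twists of $\gamma_0$ determine $u'$ near $u$.

The points $y_u$ and $y_{u'}$ agree on $A_0$, so their normalizations are distinct points of $\partial\T$ with the same image under $\pi_A$. By lemma \ref{lem:balanced} and (\ref{eq:lip}), we can make both of them as close to $x$ as we wish by taking $\delta$ small.
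\end{proof}

\begin{theorem}\label{teo:surfaces}
Let $M$ be a closed orientable surface of genus at least two. A point $x\in\partial\T$ has an injective family if and only if $\sys(x)>0$. In particular, no finite set of Hilbert length functions separates the points of $\partial\T$.
\end{theorem}

\begin{proof}
One implication is theorem \ref{teo:local}. Suppose that $\sys(x)=0$. Every Hilbert length spectrum is the intersection function of a geodesic current \cite{MZ}. By the compactness of projective currents and the continuity of the intersection form \cite{Bo}, we have $x=\iota(\nu,\cdot)$ for a non-zero current $\nu$.

By \cite[thm.~1.2 and 1.7]{BIPP1}, a non-zero current of zero systole on a closed surface either has zero intersection with a simple closed curve, or is a measured lamination. In the first case proposition \ref{prop:zero} applies.

For the second case, note that Teichm\"uller space is contained in $\T$, and that there the Hilbert length is twice the hyperbolic length. So $\Cone$ contains the intersection function of every measured lamination. The weighted simple closed curves are dense among these \cite{FLP}, and proposition \ref{prop:zero} applies to each of them. The set of points with no injective family is closed, so it contains $x$.

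The simple closed curves also show that points of zero systole exist, which gives the last statement.
\end{proof}

\begin{thebibliography}{BIPP2}
\bibitem[AMS]{AMS} H. Abels, G. Margulis, G. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995).
\bibitem[A1]{A1} D. Alessandrini, \emph{Logarithmic limit sets of real semi-algebraic sets}, arXiv:0707.0845.
\bibitem[A2]{A2} D. Alessandrini, \emph{A compactification for the spaces of convex projective structures on manifolds}, arXiv:0801.0165.
\bibitem[Be0]{Be0} Y. Benoist, \emph{Automorphismes des c\^ones convexes}, Invent. Math. 141 (2000).
\bibitem[Be3]{Be3} Y. Benoist, \emph{Convexes divisibles III}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).
\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.
\bibitem[Bo]{Bo} F. Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. 92 (1988).
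\bibitem[BIPP1]{BIPP1} M. Burger, A. Iozzi, A. Parreau, M. B. Pozzetti, \emph{Currents, systoles, and compactifications of character varieties}, arXiv:1902.07680.
\bibitem[BIPP2]{BIPP2} M. Burger, A. Iozzi, A. Parreau, M. B. Pozzetti, \emph{The real spectrum compactification of character varieties}, arXiv:2311.01892.
\bibitem[Bu]{Bu} K. Butt, \emph{Approximate control of the marked length spectrum by short geodesics}, arXiv:2210.15101.
\bibitem[CR]{CR} S. Cantrell, E. Reyes, \emph{Approximate marked length spectrum rigidity in coarse geometry}, arXiv:2410.01965.
\bibitem[CLT]{CLT} D. Cooper, D. Long, S. Tillmann, \emph{On convex projective manifolds and cusps}, Adv. Math. 277 (2015).
\bibitem[DLR]{DLR} M. Duchin, C. Leininger, K. Rafi, \emph{Length spectra and degeneration of flat metrics}, Invent. Math. 182 (2010).
\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach, V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).
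\bibitem[FP]{FP} X. Flamm, A. Parreau, \emph{Non-Archimedean Hilbert geometry and degenerations of real Hilbert geometries}, arXiv:2503.22671.
\bibitem[FG]{FG} V. Fock, A. Goncharov, \emph{Moduli spaces of convex projective structures on surfaces}, Adv. Math. 208 (2007).
\bibitem[Go]{Go} W. Goldman, \emph{Convex real projective structures on compact surfaces}, J. Differential Geom. 31 (1990).
\bibitem[Is]{Is} J. Isbell, \emph{Six theorems about injective metric spaces}, Comment. Math. Helv. 39 (1964).
\bibitem[Ko]{Ko} J.-L. Koszul, \emph{D\'eformations de connexions localement plates}, Ann. Inst. Fourier 18 (1968).
\bibitem[MZ]{MZ} G. Martone, T. Zhang, \emph{Positively ratioed representations}, Comment. Math. Helv. 94 (2019).
\bibitem[MS]{MS} J. Morgan, P. Shalen, \emph{Valuations, trees, and degenerations of hyperbolic structures I}, Ann. of Math. 120 (1984).
\bibitem[Ni]{Ni} X. Nie, \emph{On the Hilbert geometry of simplicial Tits sets}, Ann. Inst. Fourier 65 (2015).
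\bibitem[Pa]{Pa} A. Parreau, \emph{Compactification d'espaces de repr\'esentations de groupes de type fini}, Math. Z. 272 (2012).
\bibitem[Re]{Re} C. Reid, \emph{Limits of convex projective surfaces and Finsler metrics}, arXiv:2309.10290.
\bibitem[SV]{SV} J. Smillie, K. Vogtmann, \emph{Length functions and outer space}, Michigan Math. J. 39 (1992).
\bibitem[Ve]{Ve} J. Vey, \emph{Sur les automorphismes affines des ouverts convexes saillants}, Ann. Scuola Norm. Sup. Pisa 24 (1970).
\end{thebibliography}

\end{document}
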